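\documentclass[10pt]{article}
\usepackage[left=28mm,right=28mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\findim}{findim}
\DeclareMathOperator{\coker}{coker}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\X}{\mathcal X}
\newcommand{\RG}{\mathbf RG}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
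\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{On depth, rank and the Hemmer--Nakano dimension\\ of quasi-hereditary covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hemmer--Nakano dimension records in how many degrees a Schur functor preserves extension groups. Cruz characterised it recursively over regular local rings. Over fields, he bounded its value on standard modules by the number $n$ of simple modules of the covered algebra $B$.

We give a closed formula for this dimension over every commutative Noetherian ring. We then prove that a split quasi-hereditary cover which is not a Morita equivalence is at most $(\rank B-2)$-faithful, whatever the ground ring, and at most $(n-2)$-faithful over a field. Both bounds are optimal. For projective modules we show that no bound in terms of $n$ exists, already for $n=2$.

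As applications, we treat $q$-Schur algebras over arbitrary Noetherian rings and correct the values stated for deformations of the BGG category $\mathcal O$.
\end{abstract}

\tableofcontents

\section{Introduction}

Many algebras of infinite global dimension are best understood through a quasi-hereditary algebra lying above them. Symmetric groups are reached in this way from Schur algebras, and coinvariant algebras from the BGG category $\mathcal O$. One integer measures how much cohomology survives the passage. This paper is about its value and its possible size.

\paragraph*{General setup}
Let $R$ be a commutative Noetherian ring and $A$ an $R$-algebra which is finitely generated and projective over $R$. Fix a finitely generated projective $A$-module $P$, and put $B=\End_A(P)^{op}$ and $F=\Hom_A(P,-)$. The pair $(A,P)$ is a \emph{cover} of $B$ if $F$ is fully faithful on projectives \cite{Ro}.

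Let $\X$ be a class of finitely generated $R$-projective $A$-modules containing $A$. Its \emph{Hemmer--Nakano dimension} is the largest $i$ such that $F$ preserves $\Ext^j$ between members of $\X$ for all $j\le i$ \cite{HN,FK,Cr}. We denote it by $h_R(\X)$. Definition~\ref{def:h} extends it, with values $-1$ and $-2$, to functors that are not fully faithful on $\X$. We write $h_S(\X)$ for its value after base change to $S$, and $h_\p(\X)$ for its value over the residue field of a prime $\p$.

The main cases are $h_R(A)$, for the projective modules, and $h_R(\Delta)$, for the standardly filtered modules of a split quasi-hereditary algebra. For $i\ge0$, the inequality $h_R(\Delta)\ge i$ says that the cover is $i$-faithful in Rouquier's sense.

\paragraph*{Earlier work}
Rouquier showed that a generically semisimple deformation of a $0$-faithful cover is $1$-faithful \cite[Proposition 4.42]{Ro}. Two-parameter versions appear in \cite{RSVV} and \cite[Section 3.1]{Lo}. The closest results to ours are the following two, due to Cruz \cite{Cr}.
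\begin{itemize}
\item Let $R$ be regular local with quotient field $K$, let $(A,P)$ be $0$-faithful and let $i\ge0$. Then $h_R(\Delta)\ge i+1$ if and only if $h_K(\Delta)\ge i+1$ and $h_{R/\p}(\Delta)\ge i$ for all primes $\p$ of height one \cite[Theorems 5.1.1 and 5.0.7]{Cr}.
\item If $R$ is a field, $B$ has $n$ simple modules and $F$ is not an equivalence, then $h_R(\Delta)\le n-1$ \cite[Theorem 4.1.1]{Cr}.
\end{itemize}
For projective modules, the bound in \cite[Corollary 4.2.2]{Cr} involves the global dimension of $A$ rather than an invariant of $B$.

\paragraph*{List of questions}
These results suggest three problems.
\begin{enumerate}[(1)]\itshape
\item Is there a closed formula for $h_R$, valid over every ground ring?
\item What is the best bound for $h_R(\Delta)$ in terms of $B$? Is there one that does not involve the Krull dimension of $R$?
\item Does the number of simple $B$-modules also bound $h_R(A)$ over a field?
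\end{enumerate}

\paragraph*{Contributions}
We answer all three. The first answer requires no regularity, locality or faithfulness.

\begin{thmintro}[\ref{thm:depth}, \ref{prop:realise}]
For every commutative Noetherian ring $R$ and every class $\X$ as above,
\[
h_R(\X)=\inf_{\p\in\Spec R}\bigl(h_\p(\X)+\depth R_\p\bigr).
\]
Moreover, every function $\Spec R\to\{-1,0,1,\dots,+\infty\}$ with finitely many values and closed sublevel sets is of the form $\p\mapsto h_\p(\Delta)$ for some split quasi-hereditary $A$ and some $P$.
\end{thmintro}

Cruz's criterion is a special case; see Corollary~\ref{cor:recursion}. The formula shows that deformation can raise the quality of a cover by an arbitrary amount. Nevertheless, $B$ alone limits the outcome.

\begin{thmintro}[\ref{thm:field}, \ref{thm:rank}]
Let $A$ be split quasi-hereditary and assume that $F$ is not an equivalence.
\begin{enumerate}[(i)]
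\item If $R$ is a field and $B$ has $n$ simple modules, then $h_R(\Delta)\le n-2$.
\item For every commutative Noetherian ring $R$, we have $h_R(\Delta)\le\rank_RB-2$.
\end{enumerate}
Equality is attained by covers for every $n\ge1$ in (i) and every rank $\ge2$ in (ii). In (ii), the rank cannot be replaced by any function of the number of simple $B$-modules.
\end{thmintro}

The answer to Question (3) is negative, starting from the first possible value of $n$.

\begin{thmintro}[\ref{prop:local}, \ref{thm:two}]
Let $k$ be a field, and consider split quasi-hereditary covers over $k$ for which $F$ is not an equivalence. If $B$ has one simple module, then $h_k(A)=0$. If $k$ is infinite, there are such covers in which $B$ has two simple modules and $h_k(A)$ is arbitrarily large.
\end{thmintro}

We do not assert that $P$ is injective in these examples, so they make no claim about dominant dimension. The algebra $B$ varies in them. For a fixed $B$, Proposition~\ref{prop:findim} bounds $h_k(A)$ provided that $B^{op}$ has finite finitistic dimension. We do not know whether this proviso can be removed.

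\paragraph*{Applications}
Theorem~\ref{thm:schur} gives both dimensions for $q$-Schur algebras over any commutative Noetherian ring. Theorem~\ref{thm:O} computes them for the deformed blocks of $\mathcal O$ studied in \cite{Cr}. It shows that the deformed Soergel functor of a non-semisimple block is never $1$-faithful, contrary to \cite[Theorem 7.3.45]{Cr}.

\paragraph*{Strategy}
We encode the failure of $F$ to preserve extensions in one complex of projective $R$-modules, and apply a classical depth computation to it. The rank bound comes from playing Krull's height theorem against the bound over fields. For Question (3), we start from an algebra with two simple modules and many orthogonal rigid bricks. We then enlarge one of its covers, one maximal weight at a time.

\paragraph*{Structure of the paper}
Section~\ref{sec:prelim} introduces the complex. Section~\ref{sec:change} treats change of ground ring. Sections~\ref{sec:standard} and~\ref{sec:proj} concern standard and projective modules, respectively. Section~\ref{sec:app} contains the applications.

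\section{Preliminaries}\label{sec:prelim}

We keep the general setup. Modules are finitely generated, and a \emph{lattice} is an $A$-module that is projective over $R$. The letter $S$ denotes a commutative Noetherian $R$-algebra, $R(\p)$ is the residue field at $\p$, and $D=\Hom_R(-,R)$. The \emph{fibre} at $\p$ is the base change to $R(\p)$. By $\rank_RB$ we mean the largest local rank. Infima of empty sets are $+\infty$.

\subsection{Split quasi-hereditary algebras}

Let $A$ be split quasi-hereditary, with weight poset $\Lambda$, standard modules $\Delta(\lambda)$ and costandard modules $\nabla(\lambda)$. We use the following facts; see \cite[Section 4.1]{Ro} and \cite{CPS,DR1}.
\begin{enumerate}[(Q1)]
\item Base change preserves this structure. The module $\Ext^i_A(\Delta(\lambda),\nabla(\mu))$ is $R$ for $(\lambda,i)=(\mu,0)$ and zero otherwise. These modules commute with base change, since $\Delta(\lambda)$ has a finite projective resolution.
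\item Over a field, the simple module $L(\lambda)$ is the image of any non-zero map $\Delta(\lambda)\to\nabla(\lambda)$. The other composition factors of $\Delta(\lambda)$ have smaller weight.
\item Over a field, $\Delta(\lambda)$ and $D\nabla(\lambda)$ have projective dimension at most the number of weights above $\lambda$. Also $\gldim A\le2|\Lambda|-2$.
\end{enumerate}
For $R$ local, put $a_\lambda=\rank F\Delta(\lambda)$ and $b_\lambda=\rank F\nabla(\lambda)$. By (Q1), $\Delta(\lambda)$ occurs $b_\lambda$ times in a standard filtration of $P$. Hence
\begin{equation}\label{eq:rank}
\rank_RB=\rank_RFP=\sum_{\lambda\in\Lambda}a_\lambda b_\lambda .
\end{equation}

\subsection{Covers}

Here $A$ need not be quasi-hereditary. Let $G=\Hom_B(FA,-)$ be the right adjoint of $F$, with unit $\eta$. Choose a resolution $Q_\bullet\to FA$ by finitely generated projective $B$-modules. For an $A$-module $X$, let
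\[
C(X)=\bigl(X\longrightarrow\Hom_B(Q_0,FX)\longrightarrow\Hom_B(Q_1,FX)\longrightarrow\cdots\bigr),
\]
with $X$ in degree $0$ and the first map induced by $\eta_X$. Its cohomology is $\ker\eta_X$ in degree $0$, $\coker\eta_X$ in degree $1$, and $\Ext_B^{j-1}(FA,FX)$ in degree $j\ge2$. For any complex $C$, write $|C|=\inf\{j: H^j(C)\ne0\}$.

\begin{Def}\label{def:h}
Put $\gamma(X)=|C(X)|$ and $h_S(\X)=\inf_{X\in\X}\gamma(S\otimes_RX)-2$. Here $\gamma(S\otimes_RX)$ is taken with respect to $(S\otimes_RA,S\otimes_RP)$.
\end{Def}

The complex $C(X)[1]$ computes the cone of $X\to\RG(FX)$. By adjunction, for every $A$-module $Y$,
\begin{equation}\label{eq:cone}
\bigl|\operatorname{cone}\bigl(\RHom_A(Y,X)\to\RHom_B(FY,FX)\bigr)\bigr|\ge\gamma(X)-1,
\end{equation}
with equality for $Y=A$. So for $i\ge0$, the functor $F$ preserves $\Ext^j$ on $\X$ for all $j\le i$ if and only if $h_R(\X)\ge i$. It is faithful on $\X$ if and only if $h_R(\X)\ge-1$. Thus $h_R$ agrees with the dimension of \cite[Definition 3.1.6]{Cr} whenever the latter is at least $-1$.

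The functor $C$ is exact. A short exact sequence $0\to X\to Y\to Z\to0$ therefore gives
\begin{equation}\label{eq:ses}
\gamma(Y)\ge\min\{\gamma(X),\gamma(Z)\},\qquad\gamma(Z)\ge\min\{\gamma(Y),\gamma(X)-1\}.
\end{equation}
In particular, closing a class under extensions and direct summands does not change $h$. So $h_S(\X)$ is also the dimension of the base-changed resolving subcategory of \cite[Definition 5.0.1]{Cr}, and $h_R(\Delta)=\min_\lambda\gamma(\Delta(\lambda))-2$.

We call a simple module $L$ \emph{killed} if $FL=0$. Part (b) below is well known; compare \cite{APT}.

\begin{Lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item If $X$ is a lattice, then $C(X)$ consists of finitely generated projective $R$-modules, and $\gamma(S\otimes_RX)=|S\otimes_RC(X)|$.
\item If $R$ is a field, then $\gamma(X)=\inf\{i:\Ext^i_A(L,X)\ne0\text{ for some killed }L\}$.
\item $F$ is an equivalence if and only if no fibre at a maximal ideal has a killed simple module.
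\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The modules $FA$, $B$ and $FX$ are projective over $R$. Hence the resolution $Q_\bullet\to FA$ splits over $R$ and remains a resolution after base change. The functors $F$ and $\Hom_B(Q_j,-)$ commute with base change.

(b) The module $\ker\eta_X$ is the largest submodule of $X$ annihilated by $F$. So either side is zero exactly when the socle of $X$ contains a killed simple module. If it does not, the injective hull $I$ of $X$ lies in $\operatorname{add}G(DB)$. Then $\eta_I$ is bijective and $FI$ is injective, so $C(I)$ is acyclic. Also $\Ext^*(L,I)=0$ for killed $L$. Both sides therefore drop by one when $X$ is replaced by $I/X$, and we iterate.

(c) $F$ is an equivalence if and only if the quotient of $A$ by the trace ideal of $P$ is zero. This quotient commutes with base change, so Nakayama's Lemma applies.
\end{proof}

\section{Covers under change of ground ring}\label{sec:change}

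\subsection{Quality of a cover and depth}

The next lemma is classical commutative algebra (compare \cite{Fo}). We include its short proof.

\begin{Lemma}\label{lem:depth}
Let $C$ be a complex of finitely generated projective $R$-modules in non-negative degrees, and put $t_\p=|R(\p)\otimes_RC|$. Then $t_\p\ge t_\q$ for $\p\subseteq\q$, and
\[
|C|=\inf_{\p\in\Spec R}(t_\p+\depth R_\p).
\]
\end{Lemma}

\begin{proof}
Over a local ring, a map of finite free modules which is injective on the closed fibre is split injective. We can therefore remove contractible summands from $C_\q$, starting on the left, until it vanishes below degree $t_\q$. This gives the first claim.

Fix $\p$, and write $k=R(\p)$ and $E=\RHom_{R_\p}(k,C_\p)$. There is a first quadrant spectral sequence
\[
E_2^{ij}=H^i(k\otimes_RC)\otimes_k\Ext^j_{R_\p}(k,R_\p)\Longrightarrow H^{i+j}(E).
\]
Its terms vanish for $i<t_\p$ or $j<\depth R_\p$, and the corner term is non-zero when $t_\p$ is finite. Hence $|E|=t_\p+\depth R_\p$.

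On the other hand $|E|\ge|C|$. If $s=|C|$ is finite, then $H^s(E)=\Hom_{R_\p}(k,H^s(C)_\p)$. This is non-zero when $\p$ is an associated prime of $H^s(C)$.
\end{proof}

\begin{Theorem}\label{thm:depth}
For every commutative Noetherian $R$-algebra $S$,
\[
h_S(\X)=\inf_{\q\in\Spec S}\bigl(h_{\q\cap R}(\X)+\depth S_\q\bigr).
\]
Moreover, $h_\p(\X)\ge h_{\p'}(\X)$ for primes $\p\subseteq\p'$ of $R$.
\end{Theorem}

\begin{proof}
Let $X\in\X$ and apply Lemma~\ref{lem:depth} to $S\otimes_RC(X)$. Its fibre at $\q$ is obtained from $R(\q\cap R)\otimes_RC(X)$ by a field extension, so the two have cohomology in the same degrees. Now use Lemma~\ref{lem:basic}(a), take the infimum over $X$, and interchange the two infima. The last claim follows in the same way from the first claim of Lemma~\ref{lem:depth}.
\end{proof}

\begin{Cor}\label{cor:recursion}
Fix $\X$ and omit it from the notation.
\begin{enumerate}[(a)]
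\item Let $K$ be the total ring of fractions of $R$. Then
\[
h_R=\min\bigl\{h_K,\ 1+\inf_xh_{R/xR}\bigr\},
\]
where $x$ runs over the non-invertible non-zero divisors. If $R$ is a unique factorisation domain, it suffices to use the rings $R/\p$ with $\p$ of height one.
\item If $(R,\m)$ is local, then $h_\m\le h_R\le h_\m+\depth R$. If $h_\m$ is finite, then $h_R>h_\m$ if and only if $h_\p>h_\m$ for every associated prime $\p$ of $R$.
\item For every proper ideal $I$ of finite projective dimension, $h_{R/I}\ge h_R-\pdim_RR/I$.
\end{enumerate}
\end{Cor}

\begin{proof}
(a) A prime $\q$ consisting of zero divisors survives in $K$, with the same local ring. Any other prime contains some $x$, and then $\depth(R/xR)_\q=\depth R_\q-1$. So Theorem~\ref{thm:depth} expresses both sides as the infimum of the same numbers. In a unique factorisation domain, $x$ can be taken to be a prime element.

(b) We have $h_\p\ge h_\m$ for all $\p$, and $\depth R_\p=0$ exactly for the associated primes.

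(c) By the Auslander--Buchsbaum formula, $\depth(R/I)_\q\ge\depth R_\q-\pdim_RR/I$ for $\q\supseteq I$.
\end{proof}

For regular local $R$, part (a) is Cruz's criterion, now without the assumption that the cover is $0$-faithful.

\subsection{Realising the fibre dimensions}

\begin{Example}\label{ex:gram}
Let $I=(x_1,\dots,x_r)$ be an ideal of $R$, with $r\ge1$. Take the quiver with arrows $\alpha_1,\dots,\alpha_r\colon1\to2$ and $\beta\colon2\to1$. Let $A$ be its path algebra over $R$ modulo the relations $\beta\alpha_i=x_ie_1$. It has basis $e_1,e_2,\alpha_i,\beta,\alpha_i\beta$.

We have $Ae_1A\simeq Ae_1\otimes_Re_1A$ and $A/Ae_1A\simeq R$. So $A$ is split quasi-hereditary for the order $1>2$, with $\Delta(1)=Ae_1$ and $\Delta(2)=R$. Put $P=Ae_2$. Then $B$ has basis $e_2,\alpha_i\beta$, and rank $r+1$.

If $\p\not\supseteq I$, then $e_1\in Ae_2A$ on the fibre, so $h_\p(\Delta)=+\infty$. If $\p\supseteq I$, then $L(1)$ is killed, $\Delta(2)=L(2)$, and $\Delta(1)$ has radical and socle $L(2)^r$. Hence $\gamma(\Delta(1))\ge1$ and $\gamma(\Delta(2))=1$, so $h_\p(\Delta)=-1$. Theorem~\ref{thm:depth} gives
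\[
h_S(\Delta)=\grade(IS)-1 .
\]
If $R$ is local and $I$ is proper, then $B$ is local.
\end{Example}

\begin{Example}\label{ex:line}
Let $n\ge0$, and let $A$ be the path algebra of $n\to n-1\to\dots\to0$ modulo the paths of length two. For the natural order, the standard modules are the projectives $P(i)$. Put $P=\bigoplus_{i<n}P(i)$.

On each fibre only $L(n)$ is killed. The modules $P(i)$ with $i\ge1$ are injective with socle $L(i-1)$, and $P(0)=L(0)$. The minimal resolution $0\to P(0)\to\dots\to P(n)\to L(n)\to0$ then gives $h_\p(\Delta)=n-2$.
\end{Example}

\begin{Prop}\label{prop:realise}
Let $Z_{-1}\subseteq Z_0\subseteq\dots\subseteq Z_N$ be closed subsets of $\Spec R$. There are a split quasi-hereditary $R$-algebra $A$ and a projective module $P$ with $h_\p(\Delta)=\inf\{j:\p\in Z_j\}$ for all $\p$.
\end{Prop}

\begin{proof}
For a direct product of algebras, $h_\p$ is the minimum over the factors. So it suffices to obtain the value $j$ on $V(I)$ and $+\infty$ elsewhere.

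Let $(A',A'e')$ be as in Example~\ref{ex:gram}, and $(A'',A''e'')$ as in Example~\ref{ex:line} with $n=j+1$. The algebra $A=A'\otimes_RA''$ is split quasi-hereditary, and its standard modules are the tensor products of standard modules. Put $P=Ae$ with $e=1-(1-e')\otimes(1-e'')$. On a fibre, $L'\otimes L''$ is killed exactly when both factors are. By Lemma~\ref{lem:basic}(b) and the K\"unneth formula, $\gamma$ is additive on tensor products. Hence $h_\p(\Delta)+2$ is $1+(j+1)$ on $V(I)$ and $+\infty$ elsewhere.
\end{proof}

\begin{Remark}
For regular local $R$, \cite[Corollary 5.0.8]{Cr} states Corollary~\ref{cor:recursion}(c) for primes $\p$, with the height of $\p$ in place of $\pdim_RR/\p$. This fails when $R/\p$ is not Cohen--Macaulay. Indeed, Example~\ref{ex:gram} with $I=\m$ has $h_R(\Delta)=\dim R-1$ and $h_{R/\p}(\Delta)=\depth R/\p-1$. The case of height one is unaffected.
\end{Remark}

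\section{Upper bounds for standard modules}\label{sec:standard}

Throughout this section $A$ is split quasi-hereditary and $F$ is not an equivalence. Let $\ell(\mu)$ be the largest $t$ for which there is a chain $\mu=\mu_0>\mu_1>\dots>\mu_t$ in $\Lambda$.

\subsection{Finite-dimensional algebras}

\begin{Theorem}\label{thm:field}
Let $R=k$ be a field. If $L(\mu)$ is killed, then $h_k(\Delta)\le\ell(\mu)-2$. If $B$ has $n$ simple modules, then $h_k(\Delta)\le n-2$. For each $n\ge1$, this value is attained by a cover.
\end{Theorem}

\begin{proof}
Put $t=h_k(\Delta)+2$. We claim that $\gamma(L(\lambda))\ge t-\ell(\lambda)$ for all $\lambda$, and argue by induction on $\ell(\lambda)$. The composition factors $L(\nu)$ of $\operatorname{rad}\Delta(\lambda)$ satisfy $\ell(\nu)\le\ell(\lambda)-1$. So \eqref{eq:ses} gives $\gamma(\operatorname{rad}\Delta(\lambda))\ge t-\ell(\lambda)+1$, and a second application gives the claim.

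If $L(\mu)$ is killed, then $\gamma(L(\mu))=0$, so $t\le\ell(\mu)$. Choose $\mu$ minimal among the killed weights. Every weight below $\mu$ then labels a simple $B$-module, so $\ell(\mu)\le n$.

For $n\ge2$, Example~\ref{ex:line} attains the bound. For $n=1$, take Example~\ref{ex:gram} with $r=1$ and $x_1=0$. This is Soergel's cover for the principal block of $\mathfrak{sl}_2$.
\end{proof}

\subsection{Noetherian algebras}

\begin{Theorem}\label{thm:rank}
For every commutative Noetherian ring $R$, we have $h_R(\Delta)\le\rank_RB-2$. For each rank $\ge2$, equality holds for a cover in which $B$ is local.
\end{Theorem}

\begin{proof}
Localise at a maximal ideal where $F$ is not an equivalence. By Theorem~\ref{thm:depth} this does not decrease $h$, so we may assume that $R$ is local.

Fix a generator $\varphi_\lambda$ of $\Hom_A(\Delta(\lambda),\nabla(\lambda))\simeq R$. Let $I_\lambda$ be the ideal generated by the $a_\lambda b_\lambda$ entries of a matrix of $F\varphi_\lambda$. By (Q1) and (Q2), the simple module of weight $\lambda$ on the fibre at $\p$ is killed if and only if $I_\lambda\subseteq\p$.

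Some $I_\lambda$ is therefore proper. Let $\mu$ be minimal with this property, and let $\p$ be a prime minimal over $I_\mu$. Krull's height theorem gives $\depth R_\p\le a_\mu b_\mu$. For $\lambda<\mu$ we have $I_\lambda=R$, so $a_\lambda b_\lambda\ge1$. By Theorems~\ref{thm:depth} and~\ref{thm:field} and equation \eqref{eq:rank},
\[
h_R(\Delta)\le\ell(\mu)-2+\depth R_\p\le\sum_{\lambda\le\mu}a_\lambda b_\lambda-2\le\rank_RB-2 .
\]

For equality, take Example~\ref{ex:gram} with $R$ local and $x_1,\dots,x_r$ a regular sequence in $\m$. Then $\rank_RB=r+1$ and $h_R(\Delta)=r-1\ge0$.
\end{proof}

So the number of simple modules gives no bound over rings in general. For self-injective algebras it does.

\begin{Prop}\label{prop:purity}
Assume that all fibres of $B$ are self-injective. Then there is a prime $\p$ of height at most one such that $F$ is not an equivalence on the fibre at $\p$. In particular, $h_R(\Delta)\le n-1$, where $n$ is the number of simple modules of $R(\p)\otimes_RB$.
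\end{Prop}

\begin{proof}
Assume again that $R$ is local, and keep the notation of the previous proof. Suppose that no such prime exists. At each prime of height at most one, the fibre of $A$ is then self-injective of finite global dimension, hence semisimple. So every $\varphi_\lambda$ is bijective on these fibres.

It follows that $\Delta(\lambda)$ and $\nabla(\lambda)$ have equal rank, and that $\det\varphi_\lambda$ lies in no prime of height at most one. By Krull's theorem it is a unit. Thus $F\varphi_\lambda$ is an isomorphism. It is non-zero on the fibre at a minimal prime, so $I_\lambda=R$. As this holds for all $\lambda$, the functor $F$ is an equivalence, a contradiction.

The last claim follows from Theorems~\ref{thm:depth} and~\ref{thm:field}.
\end{proof}

\section{Upper bounds for projective modules}\label{sec:proj}

In this section $R=k$ is a field and $A$ is split quasi-hereditary. If a killed simple module $L$ exists, then $\Ext^{\pdim L}_A(L,A)\ne0$, so $\gamma(A)\le\gldim A<+\infty$. For complexes, $\Ext^i(X,Y)$ denotes the morphisms $X\to Y[i]$ in the derived category.

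\subsection{Two cases with a bound}

\begin{Prop}\label{prop:local}
Assume that each block of $B$ has one simple module and that $F$ is not an equivalence. Then $h_k(A)\le0$ and $h_k(\Delta)\le-1$.
\end{Prop}

\begin{proof}
Since $h_k(\Delta)\le h_k(A)$, we may assume that $h_k(A)\ge0$. Then $A=\End_B(FA)^{op}$ decomposes along the blocks of $B$. So we may assume that $B$ has a single simple module $T$. Theorem~\ref{thm:field} gives $h_k(\Delta)\le-1$.

Suppose that $h_k(A)\ge1$. For a maximal weight $\omega$, the module $\Delta(\omega)$ is projective. Hence $N=F\Delta(\omega)$ satisfies $\End_B(N)=k$ and $\Ext^1_B(N,N)=0$. The endomorphism $N\twoheadrightarrow T\hookrightarrow N$ forces $N\simeq T$. So $B$ is semisimple, $A$ is simple, and $F$ is an equivalence. This is a contradiction.
\end{proof}

Let $\findim B^{op}$ be the supremum of the finite projective dimensions of finitely generated right $B$-modules.

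\begin{Prop}\label{prop:findim}
If $B\ne0$ and $F$ is not an equivalence, then $h_k(A)\le2\dim_kB+\findim B^{op}-2$.
\end{Prop}

\begin{proof}
Put $g=\gamma(A)$ and $d=\dim_kB$. If all $a_\lambda b_\lambda$ are non-zero, then $|\Lambda|\le d$ by \eqref{eq:rank}, and $g\le\gldim A\le2d$. Otherwise let $\lambda$ be maximal with $a_\lambda b_\lambda=0$. At most $d$ weights lie above $\lambda$. If $a_\lambda=0$, then $0=\gamma(\Delta(\lambda))\ge g-d$ by (Q3) and \eqref{eq:ses}.

It remains to treat $b_\lambda=0$, and we may assume that $c:=g-d-2\ge0$. Let $Y$ be the $A$-dual of a projective resolution of $E=D\nabla(\lambda)$ of length at most $d$. It is a complex of projectives in degrees $0,\dots,d$, with $\RHom_A(Y,A)\simeq E$ and $\RHom_A(Y,P)\simeq E\otimes_AP=0$. Applying \eqref{eq:cone} to the terms of $Y$ gives
\[
\Ext^i_A(Y,V)\simeq\Ext^i_B(FY,FV)\qquad(i\le c,\ V\text{ projective}).
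\]
Taking $V=A$ shows that $FY$ is not acyclic. Taking $V=P$ shows that $\Ext^i_B(FY,B)=0$ for $i\le c$.

Let $Q$ be a minimal projective resolution of $FY$. The complex $\Hom_B(Q,B)$ has radical differentials, starts in some degree $\le0$, and is exact in degrees $\le c$. The cokernel of its differential from degree $c$ to degree $c+1$ therefore has finite projective dimension at least $c+1$. Hence $g\le d+1+\findim B^{op}\le2d+\findim B^{op}$.
\end{proof}

\subsection{Adding a maximal weight}

The following construction is a form of the ``not so trivial extension'' of Parshall and Scott \cite{PS}. We state it in terms of a complex, and give a matrix model.

\begin{Lemma}\label{lem:add}
Let $X\in D^b(A)$ have cohomology only in degrees $0$ and $1$, and put $M=H^0(X)$ and $W=H^1(X)$. There is a split quasi-hereditary algebra $A'$ which has $A$ as its quotient by a heredity ideal and has one additional simple module $L$. Writing $\Delta$ and $\nabla$ for the projective cover and injective hull of $L$, the following assertions hold.
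\begin{enumerate}[(a)]
\item There are exact sequences $0\to M\to\Delta\to L\to0$ and $0\to\Delta^n\to A'\to A\to0$, and a triangle
\[
X\to\Delta\to\nabla\to X[1].
\]
On cohomology, the triangle induces the inclusion $M\to\Delta$ and a surjection $\nabla\to W$.
\item $D^b(A)$ is a full subcategory of $D^b(A')$. Both $\Ext^*(\Delta,\Delta)$ and $\Ext^*(\Delta,\nabla)$ equal $k$, in degree $0$. For $Y\in D^b(A)$ we have $\Ext^*(\Delta,Y)=0=\Ext^*(Y,\nabla)$, and hence
\[
\Ext^i(Y,X)\simeq\Ext^i(Y,\Delta),\qquad\Ext^i(L,Y)\simeq\Ext^{i-1}(M,Y).
\]
\item Suppose that $A[-1]$ is a direct summand of $X$. If $Y\in D^b(A)$ and $\Ext^i(Y,X)=0$, then $\Ext^i(Y,A')=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Represent $X$ by a map of modules $X^0\to X^1$, with image $U$. Choose vector space decompositions $X^0=M\oplus U$ and $X^1=U\oplus W$ in which the differential is the identity on $U$. An element $a\in A$ acts on $X^0$ and $X^1$ by matrices
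$\left(\begin{smallmatrix}a_M&\alpha(a)\\0&a_U\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}a_U&\beta(a)\\0&a_W\end{smallmatrix}\right)$.

Put $T=M\oplus k\oplus U\oplus W$. Let $A'\subseteq A\times\End_k(T)$ consist of all pairs
\[
\left(a,\begin{pmatrix}a_M&x&\alpha(a)&z\\0&t&0&y\\0&0&a_U&\beta(a)\\0&0&0&a_W\end{pmatrix}\right),
\qquad x\in M,\ t\in k,\ y\in DW,\ z\in\Hom_k(W,M).
\]
This is a subalgebra. Let $\varepsilon$ be the idempotent with $t=1$ and all other entries zero. Then $\varepsilon A'\varepsilon=k$, and $A'\varepsilon A'\simeq A'\varepsilon\otimes_k\varepsilon A'$ is the kernel of $A'\to A$. This kernel is thus a heredity ideal, and $A'$ is split quasi-hereditary. We have $\Delta=A'\varepsilon$ and $\nabla=D(\varepsilon A')$, and the two exact sequences in (a) follow.

The $A'$-module $T$ has the submodule $M\oplus k\simeq\Delta$, with quotient $X^1$. It also has the submodule $M\oplus U=X^0$, with quotient $k\oplus W\simeq\nabla$. So $X$ is a subcomplex of $(T\to X^1)\simeq\Delta$, with quotient $\nabla$. This proves (a).

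The derived embedding in (b) holds for every heredity ideal \cite{CPS,PS}. The rest of (b) follows from (a) and from $\varepsilon Y=0$.

For (c), consider the composite $u\colon A\to X[1]\to\Delta[1]$, whose first map is a split inclusion. By (b), $u$ is injective on $\Ext^*(Y,-)$. Since $\Ext^1(A',\Delta)=0$, the map $u$ factors through the connecting map $A\to\Delta^n[1]$. The latter is therefore also injective on $\Ext^*(Y,-)$. Hence $\Ext^i(Y,\Delta^n)\to\Ext^i(Y,A')$ is surjective, and its source is $\Ext^i(Y,X)^n=0$.
\end{proof}

\subsection{Covers of algebras with two simple modules}

Mousavand and Paquette \cite[Section 4]{MP} exhibit algebras with three simple modules and arbitrarily many orthogonal rigid bricks. We need examples with two.

\begin{Lemma}\label{lem:bricks}
Let $k$ be infinite and $r\ge1$. There is a split basic $k$-algebra $B_0$ with two simple modules, and with modules $N_1,\dots,N_r$ such that $\dim\Hom(N_a,N_b)=\delta_{ab}$ and $\Ext^1(N_a,N_b)=0$ for all $a,b$.
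\end{Lemma}

\begin{proof}
Let $H$ be the Kronecker algebra. Choose $2r$ pairwise non-isomorphic regular modules $T_1,U_1,\dots,T_r,U_r$ of dimension vector $(1,1)$. Each has endomorphism ring $k$, and there are no morphisms or extensions between distinct ones.

Let $B_0=H\ltimes\bigoplus_cI_c$ be the trivial extension by the bimodules $I_c=\Hom_k(T_c,U_c)$. Put $N_a=T_a\oplus U_a$, with $I_a$ acting naturally and the other $I_c$ acting as zero. An $H$-endomorphism of $N_a$ is a pair of scalars, and it commutes with $I_a$ only if they agree. This gives the claim about morphisms.

On any $B_0$-module $E$, the action of $I_c$ is a bimodule map $I_c\to\End_k(E)$. It is thus given by an element of
\[
\Hom_H(U_c,E)\otimes_k\Hom_H(E,T_c).
\]
Let $E$ be an extension of $N_a$ by $N_b$. If $a\ne b$, then $E=T_a\oplus U_a\oplus T_b\oplus U_b$ over $H$. Each $I_c$ can only map $T_c$ to $U_c$, so the extension splits.

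If $a=b$, then $E=E_T\oplus E_U$ over $H$, where $E_T$ and $E_U$ are self-extensions of $T_a$ and $U_a$. Only $I_a$ can act non-trivially. If $E_T$ were non-split, every map $E\to T_a$ would vanish on the submodule $N_a$, so $I_a$ would annihilate $N_a$. Hence $E_T$ splits, and dually so does $E_U$. Thus $E=(V\otimes T_a)\oplus(V'\otimes U_a)$, and $I_a$ acts through a linear map $V\to V'$. This map is bijective by the Five Lemma. So $E\simeq V\otimes N_a$, and the extension splits.
\end{proof}

\begin{Theorem}\label{thm:two}
Let $k$ be an infinite field and $m\ge2$. There is a split quasi-hereditary cover $(A,P)$ of a $k$-algebra with exactly two simple modules such that $m-1\le h_k(A)<+\infty$.
\end{Theorem}

\begin{proof}
Take $B_0$ from Lemma~\ref{lem:bricks} with $r=2m$, and name the bricks $N_0,\dots,N_m,N'_1,\dots,N'_{m-1}$. By \cite{DR2}, we have $B_0=eA_0e$ for the quasi-hereditary algebra $A_0=\End_{B_0}(\bigoplus_iB_0/\operatorname{rad}^iB_0)^{op}$. This algebra is split because $B_0$ is.

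We shall enlarge $A_0$ repeatedly by Lemma~\ref{lem:add}, always writing $A$ for the current algebra. At each stage, $P$ is the sum of the projective covers of the two simple $A_0$-modules not annihilated by $e$. All other simple modules, including the new ones, are killed. By Lemma~\ref{lem:add}(b), extension groups between objects already constructed never change.

\medskip\noindent\emph{Step 1: complexes dual to the bricks.}
For each brick $N$ we construct $Y_N\in D^b(B_0)$, with cohomology in non-negative degrees and $H^0(Y_N)=N$, such that for every brick $N''$ of the family and all $i\le m$,
\[
\Ext^i(N'',Y_N)=\begin{cases}k&\text{if }(N'',i)=(N,0),\\0&\text{otherwise.}\end{cases}
\]
The module $Y=N$ satisfies this for $i\le1$. Suppose that $Y$ satisfies it for $i<j$, where $j\ge2$. Replace $Y$ by the cone of the evaluation map
\[
\bigoplus_{N''}\Ext^j(N'',Y)\otimes_kN''[-j]\longrightarrow Y .
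\]
For each brick $N''$, this map is bijective on $\Ext^j(N'',-)$. Its source has no $\Ext^i(N'',-)$ for $i<j$ or $i=j+1$, by Lemma~\ref{lem:bricks}. So the cone satisfies the condition for $i\le j$. It has the same $H^0$, since $j\ge2$. Induction gives $Y_N$.

Let $G=\Hom_{B_0}(eA_0,-)$. For $0\le a\le m$ and $1\le j\le m-1$, put
\[
M_a=GN_a,\qquad H_j=GN'_j,\qquad Z_a=\tau^{\le m}\,\RG\Bigl(Y_{N_a}\oplus\bigoplus_{l=1}^{m-1}Y_{N'_l}[-l]\Bigr).
\]
Then $Z_a$ has cohomology in degrees $0,\dots,m$, and $H^0(Z_a)=M_a$. For a module $V$, the truncation does not affect $\Ext^i(V,-)$ when $i\le m$. Since $eM_a\simeq N_a$ and $eH_j\simeq N'_j$, adjunction gives the following for all $i\le m$:
\begin{enumerate}[(Z1)]
\item $\Ext^i(M_a,Z_b)$ is $k$ for $(a,i)=(b,0)$, and zero otherwise.
\item $\Ext^i(H_j,Z_b)$ is $k$ for $i=j$, and zero otherwise.
\item $\Ext^i(L,Z_b)=0$ for every killed simple module $L$.
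\end{enumerate}

\noindent\emph{Step 2: shortening the complexes.}
For $j=m-1,\dots,1$ in turn, assume that all $Z_b$ have cohomology in degrees $0,\dots,j+1$. We remove degree $j+1$, keeping $H^0$ and (Z1)--(Z3).

Choose a free $A$-module $W$ and maps $w_b\colon W\to Z_b[j+1]$ that are surjective on $H^{j+1}(Z_b)$. Choose non-zero maps $v_b\colon H_j\to Z_b[j]$. Apply Lemma~\ref{lem:add} to $X=H_j\oplus W[-1]$. The maps $v_b$ and $w_b$ define $\varphi_b\colon X[-j]\to Z_b$. Complete $\varphi_b$ to a morphism of triangles
\[
\begin{array}{ccccccc}
X[-j]&\to&\Delta[-j]&\to&\nabla[-j]&\to&X[1-j]\\
\downarrow{\scriptstyle\varphi_b}&&\downarrow{\scriptstyle\psi_b}&&\|&&\downarrow\\
Z_b&\to&Z'_b&\to&\nabla[-j]&\to&Z_b[1].
\end{array}
\]
On cohomology, the lower connecting map is the surjection $\nabla\to W\to H^{j+1}(Z_b)$. So $Z_b'$ has cohomology in degrees $0,\dots,j$, and $H^0(Z'_b)=M_b$ because $j\ge1$.

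For $A$-modules $V$ we have $\Ext^*(V,\nabla)=0$, hence $\Ext^*(V,Z'_b)=\Ext^*(V,Z_b)$. This preserves (Z1), (Z2), and (Z3) for the old simple modules.

Let $L$ be the new simple module. By Lemma~\ref{lem:add}(b), $\Ext^*(\Delta,Z'_b)$ is one-dimensional, spanned by $\psi_b$ in degree $j$. The restriction of $\psi_b$ to $H_j\subset\Delta$ is the image of $v_b$, so it is non-zero. By (Z2), the map $\Ext^i(\Delta,Z'_b)\to\Ext^i(H_j,Z'_b)$ is therefore bijective for $i\le m$. The sequence $0\to H_j\to\Delta\to L\to0$ now gives (Z3) for $L$. We replace $Z_b$ by $Z'_b$.

After this step, all $Z_b$ have cohomology only in degrees $0$ and $1$.

\medskip\noindent\emph{Step 3: making the $M_a$ orthogonal to the projectives.}
Apply Lemma~\ref{lem:add} $m+1$ times, each time with $X=A[-1]$. Here $M=0$, so part (b) shows that (Z3) is preserved. By part (c), if $\Ext^i(M_a,A)=0$ for $i<t$, then $\Ext^i(M_a,A')=0$ for $i<t+1$. Starting from $t=0$, we arrive at
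\begin{enumerate}[(Z4)]
\item $\Ext^i(M_a,A)=0$ for all $i\le m$.
\end{enumerate}

\noindent\emph{Step 4: raising $\gamma(A)$.}
For $a=0,\dots,m$ in turn, apply Lemma~\ref{lem:add} to $X=Z_a\oplus A[-1]$, so that $M=M_a$. We show by induction that, before stage $a$, we have $\gamma(A)\ge a$, and (Z1), (Z3), (Z4) hold for all indices $\ge a$. This is clear for $a=0$. We check that it passes from $a$ to $a+1$, using Lemma~\ref{lem:basic}(b).

Let $L_0$ be an old killed simple module. By (Z3) and $\gamma(A)\ge a$, we have $\Ext^i(L_0,X)=0$ for $i\le a$. By Lemma~\ref{lem:add}(c), $\Ext^i(L_0,A')=0$ for $i\le a$.

Let $L$ be the new simple module, and let $i\le m$. By (Z1) and (Z4), the space $\Ext^i(M_a,\Delta)\simeq\Ext^i(M_a,X)$ is zero for $i\ne0$ and one-dimensional for $i=0$. In degree $0$ it is spanned by the inclusion. So $\Ext^i(\Delta,\Delta)\to\Ext^i(M_a,\Delta)$ is bijective for $i\le m$, and $\Ext^i(L,\Delta)=0$ in this range. Also $\Ext^i(L,A)\simeq\Ext^{i-1}(M_a,A)=0$ by (Z4). The sequence $0\to\Delta^n\to A'\to A\to0$ gives $\Ext^i(L,A')=0$ for $i\le m$. Hence $\gamma(A')\ge a+1$.

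Finally let $b>a$ and $i\le m$. Then $\Ext^i(L,Z_b)\simeq\Ext^{i-1}(M_a,Z_b)=0$, which preserves (Z3). Moreover $\Ext^i(M_b,X)=0$ by (Z1) and (Z4), so Lemma~\ref{lem:add}(c) preserves (Z4). This completes the induction.

After the last stage, $\gamma(A)\ge m+1$, that is, $h_k(A)\ge m-1$. In particular $(A,P)$ is a cover, and $\End_A(P)^{op}$ has two simple modules. Killed simple modules exist, so $h_k(A)$ is finite.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{$q$-Schur algebras}

Let $u\in R^\times$, $q=u^{-2}$ and $n\ge d$. Consider the $q$-Schur algebra $A=S_{R,q}(n,d)$ with $P=V^{\otimes d}$; both commute with base change. Put
\[
s=\inf\{t:1\le t<d,\ 1+q+\dots+q^t\notin R^\times\}.
\]
Over a field, $h(\Delta)=s-2$ and $h(A)=2s-2$ by \cite{FK,FM}; see \cite[Theorem 7.2.6]{Cr}. Regular local rings are treated in \cite[Sections 7.1 and 7.2]{Cr}. The following covers all ground rings, and includes classical Schur algebras as the case $u=1$.

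\begin{Theorem}\label{thm:schur}
Let $R$ be any commutative Noetherian ring. If $s=+\infty$, both dimensions are infinite. Otherwise put $\epsilon=0$ if $x=1+q+\dots+q^s$ is zero or a zero divisor, and $\epsilon=1$ if not. Then
\[
h_R(\Delta)=s-2+\epsilon,\qquad h_R(A)=2s-2+\epsilon .
\]
\end{Theorem}

\begin{proof}
The case $s=+\infty$ is immediate from Theorem~\ref{thm:depth}. Otherwise, the fibre dimensions are $s-2$ and $2s-2$ at the primes containing $x$, and strictly larger at all other primes. The least value of $\depth R_\p$ among primes containing $x$ is $\epsilon$. Apply Theorem~\ref{thm:depth}.
\end{proof}

\subsection{Deformations of the BGG category $\mathcal O$}

Let $(R,\m)$ be a regular local $\mathbb Q$-algebra with quotient field $K$. Let $A=A_{\mathcal D}$ be the deformed block algebra of \cite[Section 7.3]{Cr}, with $|\mathcal D|>1$, and let $P$ be its antidominant projective module. By \cite[Theorems 7.3.43 and 7.3.44]{Cr} and the discussion between them, $(A,P)$ is a split quasi-hereditary cover of a commutative algebra $B$ with $B\simeq DB$. On the closed fibre, $h_\m(\Delta)=-1$ and $h_\m(A)=0$.

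\begin{Theorem}\label{thm:O}
If $K\otimes_RA$ is semisimple, then $h_R(\Delta)=0$ and $h_R(A)=1$. Otherwise $h_R(\Delta)=-1$ and $h_R(A)=0$.
\end{Theorem}

\begin{proof}
By the last claim of Theorem~\ref{thm:depth}, every fibre has $h_\p(\Delta)\ge-1$ and $h_\p(A)\ge0$. The fibres of $B$ are commutative. So by Proposition~\ref{prop:local}, both are equalities unless $F$ is an equivalence at $\p$, in which case both dimensions are infinite.

Theorem~\ref{thm:depth} now gives $h_R(\Delta)=\epsilon-1$ and $h_R(A)=\epsilon$, where $\epsilon$ is the least height of a prime at which $F$ is not an equivalence. The fibres of $B$ are self-injective, so $\epsilon\le1$ by Proposition~\ref{prop:purity}. Finally, a quasi-hereditary cover of a self-injective algebra over a field is an equivalence if and only if the covering algebra is semisimple. Applied over $K$, this determines $\epsilon$.
\end{proof}

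\begin{Remark}
For deformations in the direction $\nu=X_1\alpha_1+\dots+X_s\alpha_s$, \cite[Theorem 7.3.45]{Cr} states the values $s-1$ and $s$. By Theorem~\ref{thm:O}, these cannot hold for $s\ge2$. The argument there infers that a fibre is semisimple once its weights are non-integral, but individual roots may remain integral. For an integral block of $\mathfrak{sl}_3$ and $s=2$, the root $\alpha_1$ stays integral along the prime $(2X_1-X_2)$, although $\nu$ does not vanish there.
\end{Remark}

\end{document}
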